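\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\UU}{\mathcal U}
\newcommand{\KK}{\mathsf K}
\newcommand{\DD}{\mathsf D}
\newcommand{\Tor}{\mathsf{Tor}}
\newcommand{\bff}{\mathbf f}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cre}{cr}
\DeclareMathOperator{\rk}{rk}

\title{Free Group Rings, Lie Powers and Derived Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quadratic and cubic identification theorems of Mikhailov and Passi are
extended to all degrees. The functor which appears lies in the top derived
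functor of the super-Lie power, and the cokernel is expressed through restricted
Lie powers. Their conjecture on the limits of
$\gamma_n(F)/[\gamma_k(R),F,\dots,F]\gamma_{n+1}(F)$, read as asking for an
isomorphism with a derived functor, is shown to hold away from small primes for
$k=1,n-1,n$, and to fail at every prime for all other $k$. The limits are
determined integrally for $k=2,n-1,n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $1\to R\to F\to G\to1$ be a free presentation of a group $G$. For a normal
subgroup $H$ of $F$, put $\mathbf h=(H-1)\Z[F]$. An ideal $\mathfrak a$ of
$\Z[F]$ cuts out the normal subgroup $F\cap(1+\mathfrak a)$; dimension subgroups
and Fox subgroups arise in this way \cite{Gupta}. Such a subgroup may differ from
its evident commutator part by a derived functor in the sense of Dold and Puppe
\cite{DP}, as was found in \cite{HMP} and \cite{MP1}. For $S=[R,F]$, Mikhailov
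and Passi \cite[Theorem 4.2]{MP2} proved that
\begin{equation}\label{old}
\frac{F\cap(1+\bs\br+\br\bff\br)}{\gamma_2(S)\gamma_3(R)}\cong L_1\mathsf{SP}^2(H_2(G)),
\quad
\frac{F\cap(1+\bs^2\br+\br^2\bff\br)}{\gamma_3(S)\gamma_4(R)}\cong L_2\mathfrak L_s^3(H_2(G)),
\end{equation}
where $\mathfrak L^3_s$ is a version of the super-Lie cube. The survey \cite{Mik}
records these formulas and indicates that higher super-Lie functors enter in
higher degrees. We know of no proof of such a formula beyond degree three.

Our first result treats all degrees. For an abelian group $A$, let $\KK^n(A)$ be
the subgroup of the $n$-fold torsion product of $A$ generated by Lie brackets
(see Section 3), and let $A[p]$ be the subgroup killed by $p$. Theorem \ref{main}
states that, for every $n\ge2$,
$$
\frac{F\cap(1+\bs^{n-1}\br+\br^{n-1}\bff\br)}{\gamma_n(S)\gamma_{n+1}(R)}\cong\KK^n(H_2(G)),
$$
and Theorem \ref{super} gives a natural exact sequence
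\begin{equation}\label{seq}
0\to\KK^n(A)\to L_{n-1}\LL_s^n(A)\to
\bigoplus_{p\mid n}\frac{\LL^n_{\rm res}(A[p])}{\LL^n(A[p])}\to0 .
\end{equation}
Here $\LL^n$, $\LL^n_s$, $\LL^n_{\rm res}$ are the Lie, super-Lie and restricted
Lie powers. Because of the last term, the literal extension of \eqref{old} is
false in degree five.

We then turn to the limits, over the category of free presentations of $G$,
$$
\Phi_{n,k}=\varprojlim\frac{\gamma_n(F)}
{[\underbrace{R,\dots,R}_k,\underbrace{F,\dots,F}_{n-k}]\gamma_{n+1}(F)},
\qquad 1\le k\le n .
$$
They depend only on $A=G_{ab}$. One has $\Phi_{n,1}=\LL^n(A)$, and the cases
$n\le3$ are treated in \cite{MP1}. It is conjectured at the end of \cite{MP2}
that $\Phi_{n,k}$ is related to $L_{k-1}X(A)$ for a polynomial functor $X$ of
degree $n$, and the description of $\Phi_{n,k}$ for $n>3$, $2\le k\le n-1$ is
posed there as a problem. We prove the following.
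\begin{itemize}
\item For all $n\ge k\ge2$, the limit $\Phi_{n,k}$ is a subgroup of an explicit
generalized dimension quotient, with cokernel killed by $n!$
(Theorem \ref{allk}).
\item For $k=n$ and $k=n-1$ it is identified integrally, and it takes the
conjectured form once $n(n-1)$ is inverted (Theorem \ref{top}).
\item For $2\le k\le n-2$ it is not a derived functor of a polynomial functor of
degree at most $n$, nor an iterated extension of such, even after localization
at any one prime (Theorem \ref{no}).
\item For $k=2$ it has explicit generators, and its isomorphism type is computed
for every finitely generated $A$ (Theorems \ref{gen} and \ref{order}). Generators
are also found for every $k$ when $A$ is finitely generated with homocyclic
primary components.
\end{itemize}
In particular the problem is solved for $n=4$. For $3\le k\le n-2$ and general
$A$ we obtain only the first and third statements.

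Section 2 contains two lemmas on Lie powers and group rings. The derived functors
are computed in Section 3, the identification theorems are proved in Section 4,
and Section 5 deals with limits. We use \cite{Reu} for free Lie algebras and
\cite{BM,DP} for derived functors.

\section{Preliminaries}

For a free module $Q$, let $\LL(Q)\subset T(Q)$ be the free Lie algebra inside the
tensor algebra. Products in $T(Q)$ are written by juxtaposition, so that
$Q^n=Q^{\otimes n}$, and brackets are left-normed. Given a basis $\{x_i\}$, we
write $\LL_\alpha\subset T_\alpha$ for the components of multidegree $\alpha$;
the first is a direct summand of the second.

\begin{lemma}\label{letter}
Let $w\in\LL_\alpha$, over any commutative ring, and let $\alpha_i>0$. If the
coefficients in $w$ of all words beginning with $x_i$ are multiples of $c$, then
$w\in c\LL_\alpha$. The same holds for words ending with $x_i$.
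\end{lemma}
\begin{proof}
Order the letters so that $x_i$ is least. All Lyndon words of multidegree
$\alpha$ then begin with $x_i$. Each element of the Lyndon basis is its Lyndon
word plus greater words \cite[Theorem 5.1]{Reu}. So the coordinates of $w$ in this
basis are integral combinations of its coefficients at Lyndon words. For the last
assertion, note that reversing all words changes $w$ only by a sign.
\end{proof}

A \emph{pair} $(Q,U)$ is a free abelian group $Q$ with a subgroup $U$. We put
$$A=Q/U,\qquad Q_m=\{q\in Q: mq\in U\}\quad(m\ge1).$$
Every pair is the directed union of the pairs $(Q',U\cap Q')$ with $Q'$ finitely
generated, and our constructions on pairs commute with such unions. In proofs we
may therefore assume that $Q$ has an \emph{adapted basis} $x_1,\dots,x_r$, with
$U=\langle d_ix_i\rangle$ and $d_1\mid d_2\mid\dots\mid d_r$, $d_i\ge0$. We put
$d^\alpha=\prod d_i^{\alpha_i}$, and $d_\alpha=d_i$ for the least $i$ with
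$\alpha_i>0$.

The next lemma is the degree $n$ form of the identifications used in
\cite[Section 4]{MP2}.

\begin{lemma}\label{ring}
Let $H_1,\dots,H_n\le R$ be normal in $F$, with images $U_1,\dots,U_n$ in
$Q=R_{ab}$, and let $0\le i\le n$. Then
$F\cap(1+\mathbf h_1\cdots\mathbf h_n+\br^i\bff\br^{n-i})$ is the preimage of
$\LL^n(Q)\cap U_1\cdots U_n$ under
$\gamma_n(R)\to\gamma_n(R)/\gamma_{n+1}(R)=\LL^n(Q)$.
\end{lemma}
\begin{proof}
The ideal $\br$ is a free left, and a free right, $\Z[F]$-module on the elements
$e-1$, where $e$ runs over a basis of $R$. Hence, for every ideal $\mathfrak a$,
$$
\br^i\mathfrak a\,\br^{n-i}=\bigoplus_{e_1,\dots,e_n}
(e_1-1)\cdots(e_i-1)\,\mathfrak a\,(e_{i+1}-1)\cdots(e_n-1).
$$
Taking $\mathfrak a=\Z[F]$ and $\mathfrak a=\bff$, we see that
$\bar r_1\cdots\bar r_n\mapsto(r_1-1)\cdots(r_n-1)$ is an isomorphism
$Q^n\to\br^n/\br^i\bff\br^{n-i}$. By the Magnus--Witt theorem, $w\mapsto w-1$
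corresponds to the inclusion $\LL^n(Q)\subset Q^n$. Applying this in degrees
$1,\dots,n-1$ gives $F\cap(1+\br^n)=\gamma_n(R)$. By normality,
$\mathbf h_1\cdots\mathbf h_n$ is spanned by the products
$(h_1-1)\cdots(h_i-1)g(h_{i+1}-1)\cdots(h_n-1)$ with $h_j\in H_j$, $g\in F$. Its
image in $Q^n$ is therefore $U_1\cdots U_n$.
\end{proof}

\section{Derived functors}

Throughout, $n\ge2$. For $\xi\in\Z[\Sigma_n]$, let $\bar\xi$ be its image under
the automorphism $\sigma\mapsto\sgn(\sigma)\sigma$.

\subsection{Torsion products}
Let $(Q,U)$ be a pair, and let $C$ be the complex $U\to Q$ in degrees $1,0$. By
the Eilenberg--Zilber theorem, $L_i{\otimes^n}(A)=H_i(C^{\otimes n})$, with
permutations acting by the Koszul sign rule. An $(n-1)$-cycle has one component
in each $U^{j-1}QU^{n-j}$, and the cycle condition says that these components
agree in $Q^n$ up to the signs $(-1)^{j-1}$. Hence
\begin{equation}\label{tor}
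\Tor^{[n]}(A):=L_{n-1}{\otimes^n}(A)\cong N/U^n,\qquad
N=\bigcap_{j=1}^nU^{j-1}QU^{n-j}.
\end{equation}
The action of $\bar\xi$ on the left corresponds to that of $\xi$ on the right.
In an adapted basis, $N=\bigoplus_{d^\alpha\ne0}(d^\alpha/d_\alpha)T_\alpha$.

Following Mac Lane \cite{Mac}, define $\tau_m:A[m]^{\otimes n}\to\Tor^{[n]}(A)$
by sending $\bar q_1\otimes\dots\otimes\bar q_n$, with $q_j\in Q_m$, to the class
of $m^{n-1}q_1\cdots q_n$. We set
$$
\KK^n(A)=\langle\tau_m[a_1,\dots,a_n]\ :\ m\ge1,\ a_j\in A[m]\rangle
\subseteq\Tor^{[n]}(A).
$$

\begin{lemma}\label{inter}
For every pair,
\begin{align*}
&\LL^n(Q)\cap U^{n-1}Q=\LL^n(Q)\cap QU^{n-1}=\sum_m m^{n-1}\LL^n(Q_m),\\
&\LL^n(Q)\cap Q^{n-1}U=\sum_m m\,\LL^n(Q_m).
\end{align*}
The first group modulo $\LL^n(U)$ is naturally isomorphic to $\KK^n(A)$. In an
adapted basis,
\begin{equation}\label{coord}
\Tor^{[n]}(A)=\bigoplus_{d^\alpha\ne0}T_\alpha/d_\alpha T_\alpha,\qquad
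\KK^n(A)=\bigoplus_{d^\alpha\ne0}\LL_\alpha/d_\alpha\LL_\alpha .
\end{equation}
\end{lemma}
\begin{proof}
The sums are clearly contained in the intersections, and the intersections are
multigraded. Let $w\in\LL_\alpha\cap U^{n-1}Q$. Apply Lemma \ref{letter} to the
words ending with the letter of least index in $\alpha$. It gives $w=0$ if
$d^\alpha=0$, and $w\in(d^\alpha/m)\LL_\alpha$ otherwise, where $m=d_\alpha$.
Since $(d_j/m)x_j\in Q_m$ whenever $\alpha_j>0$, the latter group lies in
$m^{n-1}\LL^n(Q_m)$. The case of $QU^{n-1}$ is symmetric.

If $w\in\LL_\alpha\cap Q^{n-1}U$, use instead the letter $x_j$ of greatest index.
We get $w\in d_j\LL_\alpha$, and all letters of $\alpha$ lie in $Q_{d_j}$ if
$d_j\ne0$. Finally, $\LL^n(Q)\cap U^n=\bigoplus d^\alpha\LL_\alpha=\LL^n(U)$,
which gives the remaining assertions.
\end{proof}

By \eqref{coord}, $\KK^n(A)$ depends only on the torsion subgroup of $A$.

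\subsection{Super-Lie functors}
Let $\Delta:P^n\to\bigoplus_{j=1}^{n-1}P^j\otimes P^{n-j}$ be the reduced
coproduct of $T(P)$, for which $P$ is primitive. Its components are sums of
permutations, so $\bar\Delta$ is defined; it is the reduced coproduct when $P$ is
placed in odd degree. For $P$ free abelian we put $\LL_s^n(P)=\ker\bar\Delta$.
This is the isolator in $P^n$ of the span of the super-brackets; for example
$\LL_s^2=\Gamma^2$. The versions of the super-Lie functor in \cite{BM,MP2} agree
with it once $6$ is inverted, by the Poincar\'e--Birkhoff--Witt theorem for Lie
superalgebras. For an $\mathbb F_p$-space $V$, the kernel of $\Delta$ on $V^n$ is
the restricted Lie power $\LL^n_{\rm res}(V)$.

\begin{lemma}\label{vanish}
Let $X$ be a polynomial functor of degree at most $n$ whose cross-effect
$M=\cre_nX(\Z,\dots,\Z)$ is torsion-free. Then $L_nX(A)=0$ for finitely generated
$A$.
\end{lemma}
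\begin{proof}
The simplicial group associated with $C$ is $Q\oplus U^{\oplus j}$ in degree $j$.
After applying $X$, the normalized complex has
$\cre_jX(U,\dots,U)\oplus\cre_{j+1}X(Q,U,\dots,U)$ in degree $j\geq1$. In degree
$n$ this is $M\otimes U^n$. One component of its differential is the map
$M\otimes U^n\to M\otimes QU^{n-1}$ induced by $U\subset Q$, which is injective
since $M$ is flat.
\end{proof}

\begin{theorem}\label{super}
For every abelian group $A$ there is a natural exact sequence \eqref{seq}, the sum
being over the primes dividing $n$.
\end{theorem}
\begin{proof}
Use an adapted basis, and choose an ordered multihomogeneous basis $\{\ell\}$ of
$\LL(Q)$. The ordered monomials $\ell^\beta$ form a basis of $T(Q)$, and
$$\Delta(\ell^\beta)=\sum_{0\ne\gamma<\beta}\binom\beta\gamma
\ell^\gamma\otimes\ell^{\beta-\gamma}.$$
Distinct monomials give disjoint sets of basis tensors. The greatest common
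divisor of the coefficients is $0$ if the monomial is a single $\ell$; it is $p$
if the monomial is $\ell^{p^e}$ with $p$ prime and $e\ge1$; and it is $1$
otherwise.

In particular, the multilinear part of the cokernel of $\Delta$ is torsion-free.
The same is true for $\bar\Delta$, since on multilinear words the two maps are
conjugate under $x_{\sigma(1)}\cdots x_{\sigma(n)}\mapsto
\sgn(\sigma)x_{\sigma(1)}\cdots x_{\sigma(n)}$. By Lemma \ref{vanish}, $L_n$
vanishes on the image and on the cokernel of $\bar\Delta$. The two long exact
sequences then show that $L_{n-1}\LL^n_s(A)$ is the kernel of $\bar\Delta$ on
$L_{n-1}{\otimes^n}(A)$. By \eqref{tor}, this is the kernel of $\Delta$ on
$\bigoplus T_\alpha/d_\alpha T_\alpha$.

By the first paragraph, this kernel is the direct sum of $\KK^n(A)$ and the groups
of order $p$ generated by $(d_\alpha/p)\ell^{p^e}$, where $\ell^{p^e}$ has
multidegree $\alpha$, $e\geq1$, $d^\alpha\ne0$ and $p\mid d_\alpha$. The space
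$A[p]$ has the basis $(d_i/p)x_i$, where $p\mid d_i\ne0$. In this basis the same
powers $\ell^{p^e}$ form a basis of $\LL^n_{\rm res}(A[p])/\LL^n(A[p])$, and
$\tau_p$ is multiplication by $d_\alpha/p$ in multidegree $\alpha$. So the natural
maps $\tau_p$ induce an isomorphism from the last term of \eqref{seq} onto
$L_{n-1}\LL^n_s(A)/\KK^n(A)$.
\end{proof}

\section{Identification theorems}

We write $H^j$ for the subgroup generated by the $j$th powers of a group $H$.

\begin{theorem}\label{general}
Let $S\le R$ be normal subgroups of a free group $F$, and put
$R_m=\{r\in R:r^m\in S\gamma_2(R)\}$. For $n\ge2$ and $0\le i\le n$,
\begin{align}
F\cap(1+\bs^{n-1}\br+\br^i\bff\br^{n-i})
&=\gamma_{n+1}(R)\prod_{m\ge1}\gamma_n(R_m)^{m^{n-1}},\label{id1}\\
F\cap(1+\br^{n-1}\bs+\br^i\bff\br^{n-i})
&=\gamma_{n+1}(R)\prod_{m\ge1}\gamma_n(R_m)^{m}.\label{id2}
\end{align}
The group \eqref{id1} modulo $\gamma_n(S)\gamma_{n+1}(R)$ is naturally isomorphic
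to $\KK^n(R/S\gamma_2(R))$.
\end{theorem}
\begin{proof}
Take $Q=R_{ab}$, and let $U$ be the image of $S$. The images of $\gamma_n(R_m)$
and $\gamma_n(S)$ in $\LL^n(Q)$ are $\LL^n(Q_m)$ and $\LL^n(U)$. Now apply Lemmas
\ref{ring} and \ref{inter}.
\end{proof}

Applied to the subgroups $R\le F$, this identifies
$F\cap(1+\br^{n-1}\bff+\bff^{n+1})$ modulo $\gamma_n(R)\gamma_{n+1}(F)$ with
$\KK^n(G_{ab})$. The case $S=[R,F]$ is our main identification theorem.

\begin{theorem}\label{main}
Let $G=F/R$, $S=[R,F]$, $n\ge2$ and $0\le i\le n$. There is a natural isomorphism
\begin{equation}\label{mainiso}
\frac{F\cap(1+\bs^{n-1}\br+\br^i\bff\br^{n-i})}{\gamma_n(S)\gamma_{n+1}(R)}
\cong\KK^n(H_2(G)).
\end{equation}
This group embeds naturally in $L_{n-1}\LL^n_s(H_2(G))$, with cokernel
$$\bigoplus_{p\mid n}\LL^n_{\rm res}(H_2(G)[p])/\LL^n(H_2(G)[p]).$$
In particular the embedding is onto if $H_2(G)$ has no $p$-torsion for $p\mid n$.
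Moreover, with $R_m=\{r\in R:r^m\in S\}$,
\begin{equation}\label{mainfr}
F\cap(1+\br^{n-1}\bff\br+\br^n\bff)=\gamma_{n+1}(R)\prod_{m\ge1}\gamma_n(R_m)^m .
\end{equation}
\end{theorem}
\begin{proof}
By Hopf's formula, $H_2(G)$ is a subgroup of $R/S$ with free abelian quotient. So
$\KK^n(R/S)=\KK^n(H_2(G))$, and Theorems \ref{general} and \ref{super} give the
first assertions. Since $\bff\br+\br\bff=\bs+\br\bff$, equation \eqref{mainfr} is
the case $i=n$ of \eqref{id2}.
\end{proof}

For $n=2,3$ these are the subgroups of \cite[Theorem 4.2]{MP2}; thus there
$\KK^2$ appears as $L_1\mathsf{SP}^2$ and $\KK^3$ as $L_2\mathfrak L^3_s$. The
pattern does not continue. If $n=p\ge5$ is prime and $G=(\Z/p)^2$, then
$H_2(G)=\Z/p$. The group \eqref{mainiso} is then zero, while
$L_{p-1}\LL_s^p(\Z/p)=\Z/p$ for every version of the super-Lie functor.

\section{Limits}

By a lemma of Ivanov \cite[Section 2]{MP3}, the limit of a functor $X$ on the
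category of free presentations of $G$ is the equalizer of the two maps
$X(F)\to X(F*F)$. We first extend two of the formulas in
\cite[Theorem 5.1]{MP2}.

\begin{theorem}
For $n\ge2$ there is a natural isomorphism
$$\varprojlim\frac{\gamma_n(R)}{\gamma_n([R,F])\gamma_{n+1}(R)}\cong\KK^n(H_2(G)).$$
\end{theorem}
\begin{proof}
With $Q=R_{ab}$ and $U=[R,F]/\gamma_2(R)$, Lemma \ref{inter} gives an exact
sequence
$$0\to\KK^n(H_2(G))\to\LL^n(Q)/\LL^n(U)\to X\otimes Q,\qquad X=Q^{n-1}/U^{n-1}.$$
As in \cite{MP2}, we use the Magnus embedding
$Q\to P=\Z[G]\otimes_{\Z[F]}\bff$. Its cokernel is free abelian, so
$X\otimes Q\subseteq X\otimes P$. Since $P(F*F)=P(F)\oplus P(F)$, the two maps for
$X\otimes P$ land in complementary summands. They are split injective, so their
equalizer is zero. Left exactness of the limit finishes the proof.
\end{proof}

\subsection{Invariant elements}
From now on $2\le k\le n$, $Q=F_{ab}$, and $U$ is the image of $R$, so that
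$A=G_{ab}$. The functor defining $\Phi_{n,k}$ is $\LL^n(Q)/I$, where $I$ is the
degree $n$ part of the Lie ideal generated by $\LL^k(U)$.

Let $Y$ be a copy of $Q$, with $q'\in Y$ corresponding to $q$. The pair belonging
to $F*F$ is isomorphic to $(Q\oplus Y,U\oplus Y)$, and the two maps from $Q$
become the inclusion and $\iota:q\mapsto q+q'$. Let $\tilde I$ be the analogue of
$I$ for this pair. Call $w\in\LL^n(Q)$ \emph{invariant} if
$\iota w-w\in\tilde I$. Then
$$\Phi_{n,k}=\{\text{invariant elements}\}/I .$$
If two morphisms of pairs $f,g$ induce the same map on quotients, then
$g=(f,g-f)\circ\iota$, so they agree on $\Phi_{n,k}$. Thus $\Phi_{n,k}$ is a
functor of $A$ and can be computed from any pair. The same holds over $\Z_{(p)}$,
and the construction commutes with localization.

\begin{theorem}\label{allk}
Let $\mathbf c=(\gamma_k(R)-1)\Z[F]$. There is a natural embedding
$$
\Phi_{n,k}(G_{ab})\hookrightarrow
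\frac{F\cap\bigl(1+\bff\br^{k-1}\bff^{n-k}
+\sum_{j=1}^{n-k}\bff^j\mathbf c\,\bff^{n-k-j}+\bff^{n+1}\bigr)}
{[\gamma_k(R),\underbrace{F,\dots,F}_{n-k}]\gamma_{n+1}(F)}
$$
whose cokernel is killed by $n!$.
\end{theorem}
\begin{proof}
Put
$$J=U^{k-1}Q^{n-k}+\sum_{a+b=n-k-1}Q^a\LL^k(U)Q^b\subseteq Q^{n-1}.$$
Under $\bff^n/\bff^{n+1}=Q^n$, the group on the right is $(\LL^n(Q)\cap QJ)/I$.

Let $\delta$ be the derivation of $\LL(Q\oplus Y)$ with $\delta q=q'$ and
$\delta Y=0$. The component of $\iota w$ of degree $j$ in $Y$ is $\delta^jw/j!$.
The group $\tilde I$ is graded by the degree in $Y$ and is stable under $\delta$.
So $\delta w\in\tilde I$ if $w$ is invariant; conversely, if
$\delta w\in\tilde I$, then $n!\,w$ is invariant.

The part of $\LL(Q\oplus Y)$ of degree one in $Y$ is isomorphic to
$Y\otimes T(Q)$. The isomorphism keeps the words beginning in $Y$, and sends
$[y,q_1,\dots,q_j]$ to $yq_1\cdots q_j$. The corresponding part of $\tilde I$ is
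spanned by the brackets $[y,u_2,\dots,u_k,q,\dots,q]$ and
$[\ell,q,\dots,q,y,q,\dots,q]$, where $u_j\in U$, $\ell\in\LL^k(U)$, and the
$q$'s are arbitrary elements of $Q$. It is therefore sent onto $YJ$. The element
$\delta w$ is sent to $w$ with its first letters primed. Hence
\begin{equation}\label{first}
\delta w\in\tilde I\iff w\in QJ ,
\end{equation}
and the theorem follows.
\end{proof}

For $(n,k)=(3,2)$ the ideal is $\bff\br\bff+\bff^4$, which is studied in
\cite{MP1}.

\subsection{The cases $k=n$ and $k=n-1$}
The free products of copies of $F$ give a cosimplicial pair
$(Q^\bullet,U^\bullet)$. In degree $j$ it consists of $Q^{\oplus(j+1)}$ and the
kernel of the sum map to $A$. For a functor $X$ of pairs, let $H^iX$ be the
cohomology of $X(Q^\bullet,U^\bullet)$. These are the higher limits of
\cite{IMP}; we need only that $H^0$ is the limit.

The normalization of $U^\bullet$ is the complex $U\to Q$ in cohomological degrees
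$0,1$. For a functor $X$ on free abelian groups, the groups
$\mathsf R^iX(A):=H^i(X(U^\bullet))$ are thus the cosimplicial analogues of the
Dold--Puppe derived functors. Their relation to $L_{n-i}$ for tensor, exterior
and related powers is studied in \cite[Section 8]{IM}. For $n\geq3$, let
$$
\DD^n(P)=\ker\{\LL^{n-1}(P)\otimes P\to\LL^n(P)\},\qquad
\DD_s^n(P)=\ker\{\LL_s^{n-1}(P)\otimes P\to\LL_s^n(P)\}
$$
be the kernels of the bracket and of the super-bracket.

\begin{theorem}\label{top}
There are natural isomorphisms
$$\Phi_{n,n}(A)\cong\KK^n(A)\quad(n\ge2),\qquad
\Phi_{n,n-1}(A)\cong\mathsf R^2\DD^n(A)\quad(n\ge3).$$
After tensoring with $\Lambda=\Z[\frac1{n(n-1)}]$, these functors become
$L_{n-1}\LL^n_s(A)$ and $L_{n-2}\DD^n_s(A)$ respectively.
\end{theorem}
\begin{proof}
For $k=n$ we have $QJ=QU^{n-1}$. By \eqref{first} and Lemma \ref{inter},
$\Phi_{n,n}$ lies in the subfunctor $\KK^n(A)$ of $\LL^n(Q)/\LL^n(U)$. This
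subfunctor is constant, so equality holds. Theorem \ref{super} gives the
statement over $\Lambda$.

Let $k=n-1$. Forgetting the first summand is an extra codegeneracy of
$Q^\bullet$. Hence the cochain complexes of $Q^\bullet$ and $\LL^n(Q^\bullet)$ are
contractible. By the Eilenberg--Zilber theorem,
$H^*(\LL^{n-1}(U)\otimes Q)=0$ as well. Let $Z$ be the kernel of the surjection
$\LL^{n-1}(U)\otimes Q\to I$. The long exact sequences give
$$\Phi_{n,n-1}=H^0(\LL^n(Q)/I)\cong H^1I\cong H^2Z .$$
The bracket map is $1-\kappa$, where $\kappa$ moves the last tensor factor to the
front. So elements of $Z$ are cyclically invariant, and $Z\subseteq N$. Also
$Z\cap U^n=\DD^n(U)$, because $\LL^{n-1}(U)$ is a direct summand of $U^{n-1}$.
Thus $Z/\DD^n(U)$ is a cosimplicial subgroup of the constant cosimplicial group
$N/U^n=\Tor^{[n]}(A)$. It is therefore constant, and
$H^2Z\cong\mathsf R^2\DD^n(A)$.

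Let $\omega_j$ be the operator of left-normed bracketing on the $j$th tensor
power. By the Dynkin--Specht--Wever theorem and its super version, $\omega_j$
acts as $j$ on $\LL^j$, and $\bar\omega_j$ acts as $j$ on $\LL_s^j$. Put
$\omega=\omega_{n-1}\otimes1$. Since $(1-\kappa)\omega=\omega_n$, the element
$$e=\Bigl(1-\frac1n\,\omega(1-\kappa)\Bigr)\frac{\omega}{n-1}\in\Lambda[\Sigma_n]$$
projects $\otimes^n$ onto $\DD^n$ over $\Lambda$. Likewise $\bar e$ projects
$\otimes^n$ onto $\DD^n_s$. The normalization of $U^\bullet$ is $C$ shifted by one
degree, so $\mathsf R^2{\otimes^n}(A)\cong L_{n-2}{\otimes^n}(A)$, with the action
of $\Sigma_n$ twisted by the sign. The image of $e$ on the left corresponds to the
image of $\bar e$ on the right, which proves the last assertion.
\end{proof}

It is asserted without proof at the end of \cite{MP2} that $\Phi_{n,n}$ is the
$(n-1)$st derived functor of the super-Lie power for all $n$. By Theorems
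\ref{super} and \ref{top} this is true after inverting $n$, but it fails for
$n=5$ and $G=\Z/5$.

\subsection{The intermediate cases}

\begin{theorem}\label{no}
Let $2\le k\le n-2$ and let $p$ be a prime. Then $\Phi_{n,k}\otimes\Z_{(p)}$ has
no finite filtration by subfunctors with all quotients of the form
$L_iX\otimes\Z_{(p)}$, where $i\ge0$ and $X$ is polynomial of degree at most $n$.
\end{theorem}
\begin{proof}
We compare the $n$th cross-effects at $(\Z/p,\dots,\Z/p,\Z/p^e)$ for $e=1$ and
$e=2$. Let $C_e$ be the complex $\Z\xrightarrow{p^e}\Z$. For $L_iX$ the
cross-effect is $H_i(M\otimes C_1^{\otimes(n-1)}\otimes C_e)$, where
$M=\cre_nX(\Z,\dots,\Z)$. The free complexes $C_1\otimes C_1$ and
$C_1\otimes C_2$ have the same homology and so are homotopy equivalent. Hence the
two cross-effects of $L_iX$ are isomorphic. As cross-effects are exact, it
suffices to show that those of $\Phi_{n,k}$ are finite $p$-groups of different
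orders.

Take an adapted basis with $d_1=\dots=d_{n-1}=p$ and $d_n=p^e$. Let
$I_*\subset\LL_*$ be the multilinear parts of $I\subset\LL^n(Q)$. Both have rank
$(n-1)!$, and $I_*\subseteq p^k\LL_*$. The cross-effect consists of the invariant
elements of $\LL_*$ modulo $I_*$. If $w\in\LL_*$ is invariant, substitute
$x_1'\mapsto px_1$ and $x_j'\mapsto0$ $(j>1)$ in $\iota w-w$; this gives $pw\in I$.
So the cross-effect is a subgroup of $p^{-1}I_*/I_*$, a group of order
$p^{(n-1)!}$.

For $e=1$ we have $I_*=p^k\LL_*$. For any $w\in\LL_*$, the element $\iota w-w$ is
a sum of brackets whose first entry lies in $Y$, so $p^{k-1}w$ is invariant. The
cross-effect is therefore the whole group.

For $e=2$ consider
$$w=p^{k-1}[x_1,\dots,x_{n-2},x_n,x_{n-1}].$$
Since $k\le n-2$, we have $pw\in I_*$. The word $x_{n-1}x_nx_1\cdots x_{n-2}$ has
coefficient $p^{k-1}$ in $w$. Since $k\ge2$, every word with second letter $x_n$
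has coefficient divisible by $p^k$ in every element of $QJ$. By \eqref{first},
$w$ is not invariant, and the cross-effect is a proper subgroup.
\end{proof}

\subsection{Generators}
For a subgroup $P\le Q$, let $W_k(P)$ be the Lie subring of $\LL(Q)$ generated by
$\gamma_k\LL(P)$ and $[\gamma_k\LL(P),Q]$, and let $W_k^n(P)$ be its part of
degree $n$. A finite abelian $p$-group is \emph{homocyclic} if it is a sum of
cyclic groups of one order.

\begin{theorem}\label{gen}
Suppose that $k=2$, or that $A$ is finitely generated and each primary component
of its torsion subgroup is homocyclic. Then $\Phi_{n,k}(A)$ is the image of
$$\sum_{m\ge1}m^{k-1}W_k^n(Q_m)$$
in $\LL^n(Q)/I$.
\end{theorem}

We shall use Lazard elimination in the following form. If a Lie algebra $\fh$ and
a module $B$ are free over the ground ring, then
\begin{equation}\label{elim}
\fh*\LL(B)=\fh\ltimes\LL(\UU(\fh)\otimes B),
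\end{equation}
where $\UU$ denotes the enveloping algebra; the two sides have the same universal
property. Over a field, the subalgebra generated by a subalgebra $\fc\le\fh$ and
$[\fc,B]$ is therefore
\begin{equation}\label{sub}
\fc\ltimes\LL(\UU^+(\fc)\otimes B),
\end{equation}
where $\UU^+$ is the augmentation ideal.

Let $\mathfrak j(P)$ be the ideal of $\LL(Q\oplus Y)$ generated by the brackets
$[y,z_2,\dots,z_k]$ with $y\in Y$ and $z_j\in P\oplus Y$. It contains every
bracket of at least $k$ elements of $P\oplus Y$ with an entry in $Y$.

\begin{lemma}\label{key}
Work over $\Z_{(p)}$, with $Q=P\oplus B$ of finite rank. Let
$\mathfrak v\subseteq\gamma_k\LL(P)$ be a graded ideal of $\LL(P)$ such that
$\fh=\LL(P)/\mathfrak v$ is torsion-free. Let $V$ and $\tilde V$ be the ideals it
generates in $\LL(Q)$ and $\LL(Q\oplus Y)$. If $w\in\LL(Q)$ and
$$p^t(\iota w-w)\in\tilde V+\mathfrak j(P)+p^{t+1}\LL(Q\oplus Y),$$
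then $w\in W_k(P)+V+p\LL(Q)$.
\end{lemma}
\begin{proof}
Put $\fg=\LL(Q)/V=\fh*\LL(B)$, $\fc=\gamma_k\fh$ and $E=\UU(\fh)\otimes B$. The
algebra $\fn=\fh/\fc$ is free nilpotent. Let
$M=\UU(\fg)/\UU(\fg)\fh$, which is isomorphic to $T(E)$ by \eqref{elim}. We use
the following homomorphisms, both of which are the natural map on $Q$:
\begin{align*}
&\varphi:\LL(Q\oplus Y)\to(\fh\times\fn)*\LL(B),
&&x'\mapsto(0,\bar x)\ \ (x\in P),\quad B'\to0;\\
&\psi_b:\LL(Q\oplus Y)\to\fg\ltimes M,
&&P'\to0,\quad b'\mapsto\bar1 .
\end{align*}
In the second, $b$ belongs to a fixed basis of $B$, the copies of the other basis
elements are sent to $0$, and $M$ is an abelian ideal. Both maps kill $\tilde V$
and $\mathfrak j(P)$, and their targets are torsion-free by \eqref{elim}. So they
kill $\iota w-w$ modulo $p$. From now on we work over $\mathbb F_p$, and write the
image of $w$ in $\fg$ as $h+f$, with $h\in\fh$ and $f\in\LL(E)$.

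The map $\varphi\iota$ is induced by the diagonal $\fh\to\fh\times\fn$. Hence
$h\in\fc$, and $f$ has the same image under the maps induced by
$$\rho,\rho_0:E\to\UU(\fh)\otimes\UU(\fn)\otimes B.$$
Here $\rho$ comes from the diagonal and $\rho_0(u\otimes b)=u\otimes1\otimes b$.
Let $E_0=\ker(\rho-\rho_0)$. In each tensor component of $f$, apply the counit of
$\UU(\fn)$ in all factors but one. This shows that the component lies in a tensor
power of $E_0$. Thus $f\in T(E_0)\cap\LL(E)=\LL(E_0)$.

We claim that $E_0=\UU(\fc)\otimes B$. Write $u\in\UU(\fh)$ as
$\sum z^\beta u_\beta$, where $u_\beta\in\UU(\fc)$ and the $z^\beta$ are ordered
monomials in lifts of a basis of $\fn$. The diagonal sends $u$ to
$\sum\binom\beta\gamma z^{\beta-\gamma}u_\beta\otimes\bar z^\gamma$. If $\gamma$
has maximal length subject to $u_\gamma\ne0$, the coefficient of $\bar z^\gamma$
is $u_\gamma$. So the image is $u\otimes1$ exactly when $u\in\UU(\fc)$, as claimed.

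Now $E_0=B\oplus E_1$ with $E_1=\UU^+(\fc)\otimes B$. The map
$\psi_b\iota-\psi_b$ induces a derivation $\fg\to M$. It kills $\fh$ and $E_1$,
sends $b$ to $\bar1$, and kills the other basis elements of $B$. If
$f=\sum f_\varepsilon\varepsilon$ in $T(E_0)$, with $\varepsilon$ running over a
basis of $B$ and a basis of $E_1$, the value of this derivation on $h+f$ is
$f_b\in T(E)=M$. Hence no word of $f$ ends with a letter of $B$. By Lemma
\ref{letter}, $f\in\LL(E_1)$. So $h+f$ lies in \eqref{sub}, which is the image of
$W_k(P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
For $\ell\in\gamma_k\LL(Q_m)$ and $y\in Y$, both $\iota\ell-\ell$ and $[\ell,y]$
lie in $\mathfrak j(Q_m)$. So $\iota$ fixes $W_k(Q_m)$ modulo $\mathfrak j(Q_m)$.
The degree $n$ part of $m^{k-1}\mathfrak j(Q_m)$ lies in $\tilde I$. Hence the
elements of $m^{k-1}W^n_k(Q_m)$ are invariant.

For the converse we may assume that $Q$ has finite rank, and localize at a prime
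$p$. The subgroup in the statement is natural in the pair, so we may choose any
pair presenting $A\otimes\Z_{(p)}$. Take $d_i=p^{v_i}$ with $1\le v_i\le\infty$,
where $p^\infty=0$. If $k=2$, put $t_0=0$. Otherwise all finite $v_i$ equal one
number $v$, and we put $t_0=(k-1)v$.

Let $P_t$ be spanned by the $x_i$ with $v_i\le t$. Let $\mathfrak v_t$ and $V_t$
be the ideals of $\LL(P_t)$ and $\LL(Q)$ generated by the brackets
$[x_{i_1},\dots,x_{i_k}]$ with $v_{i_1}+\dots+v_{i_k}\le t$, and let $V^n_t$ be
the degree $n$ part of $V_t$. Then
$$I=\sum_tp^tV_t^n,\qquad
\tilde I\subseteq\tilde V_t+\mathfrak j(P_t)+p^{t+1}\LL(Q\oplus Y).$$
The algebra $\LL(P_t)/\mathfrak v_t$ is torsion-free. For $k=2$ it is a free
partially commutative Lie algebra, and these are free as modules \cite{DK}. In
the other case it is free or free nilpotent. Put
\begin{equation}\label{Omega}
\Omega=I+\sum_{t\ge t_0}p^tW^n_k(P_t).
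\end{equation}
Each $p^tW_k^n(P_t)$ here lies in $m^{k-1}W_k^n(Q_m)$, with $m=p^t$ if $k=2$ and
$m=p^v$ otherwise. So $\Omega$ consists of invariant elements, and it is enough to
show that it contains all of them.

Let $w$ be invariant. By \eqref{first}, $w\in p^{t_0}\LL^n(Q)$. Suppose that
$w\equiv p^tw_1$ modulo $\Omega$, with $t\ge t_0$. Then $p^tw_1$ is invariant, and
Lemma \ref{key} gives $w_1\in W_k^n(P_t)+V_t^n+p\LL^n(Q)$. So
$w\in\Omega+p^{t+1}\LL^n(Q)$. By induction this holds for all $t$, and $w\in\Omega$
by Krull's intersection theorem.
\end{proof}

For $k=2$ this yields the isomorphism type of the limit. Write
$$A\otimes\Z_{(p)}=\bigoplus_{i=1}^r\Z_{(p)}/p^{v_i},\qquad1\le v_i\le\infty.$$
For $1\le t\le s$, let $\Gamma_{t,s}$ be the graph with vertex set
$\{i:v_i\le t\}$ in which distinct $i,j$ are joined when $v_i+v_j\le s$. Let $a$
be its number of vertices, $b=r-a$, and $c(z)=\sum_K(-z)^{|K|}$, the sum being
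over all cliques $K$, including the empty one. Define integers $w_n(t,s)$ by
\begin{equation}\label{series}
\prod_{n\ge1}(1-z^n)^{w_n(t,s)}=\frac{(1+bz)\,c(z)}{(1-z)^a}-bz .
\end{equation}

\begin{theorem}\label{order}
For $A$ finitely generated, $n\ge2$ and $e\ge0$, the group
$p^e\Phi_{n,2}(A)\otimes\Z_{(p)}$ is finite of order $p^{\lambda_e}$, where
$$\lambda_e=\sum_{t\ge1}w_n(t,t+e).$$
Thus $\Z/p^e$, for $e\geq1$, occurs in $\Phi_{n,2}(A)$ with multiplicity
$\lambda_{e-1}-2\lambda_e+\lambda_{e+1}$.
\end{theorem}
\begin{proof}
Keep the notation of the last proof. We first show that, over any field, the image
of $W_2^n(P_t)$ in $\LL(Q)/V_s$ has dimension $w_n(t,s)$.

Let $B$ be spanned by the letters outside $P_t$. Let $\fh$ be the partially
commutative Lie algebra of $\Gamma_{t,s}$, and $\fc=\gamma_2\fh$. The image of
$W_2(P_t)$ in $\fh*\LL(B)$ is the algebra $\mathfrak w$ given by \eqref{sub}. We
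claim that $\fh*\LL(B)\to\LL(Q)/V_s$ is injective on $\mathfrak w$. If
$\Gamma_{t,s}$ is complete, then $\mathfrak w=0$. Otherwise no two letters of $B$
satisfy $v_i+v_j\le s$. Any letter of $P_t$ which satisfies this inequality
together with a letter of $B$ is joined to all other vertices of $\Gamma_{t,s}$.
Such letters span a central direct factor $\mathfrak z$ of $\fh$. Killing them
gives a map $\LL(Q)/V_s\to(\fh/\mathfrak z)*\LL(B)$. Since $\fc$ embeds in
$\fh/\mathfrak z$, the composite is injective on $\mathfrak w$ by \eqref{sub}.
This proves the claim.

The Hilbert series of $\UU(\fh)$ is $1/c(z)$, by the theorem of Cartier and Foata
\cite{CF}. So that of $\UU(\fc)$ is $h=(1-z)^a/c(z)$, and that of
$\UU(\mathfrak w)$ is $h/(1-bz(h-1))$. The reciprocal of the last series is the
right side of \eqref{series}. By the Poincar\'e--Birkhoff--Witt theorem,
$\mathfrak w$ has dimension $w_n(t,s)$ in degree $n$.

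Return to $\Z_{(p)}$, and put $V_s'=V_s^n+W_2^n(P_{s-e})$, where $P_t=0$ for
$t\le0$. The module $V_s^n$ is a direct summand of $\LL^n(Q)$ by \cite{DK}. So is
$V_s'$, because the dimension just computed is the same over $\mathbb Q$ and
$\mathbb F_p$. Both chains increase with $s$, and they stabilize at the same
module. By \eqref{Omega},
$$p^e\Phi_{n,2}(A)\otimes\Z_{(p)}=\sum_sp^sV'_s\Big/\sum_sp^sV^n_s .$$
For an increasing chain of direct summands $M_0\subseteq M_1\subseteq\cdots$
stabilizing at $M$, an adapted basis shows that $M/\sum p^sM_s$ has length
$\sum_s(\rk M-\rk M_s)$. The length of our quotient is therefore
$\sum_s(\rk V_s'-\rk V_s^n)=\lambda_e$.
\end{proof}

What remains of the problem in \cite{MP2} is the following; its first case is
$(n,k)=(5,3)$.

\medskip\noindent\textbf{Problem.} For $3\le k\le n-2$, find generators and the
isomorphism type of $\Phi_{n,k}(A)$ for an arbitrary finitely generated abelian
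group $A$.

\end{document}
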